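\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\operatorname{out}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Fwd}{\mathrm{Fwd}}
\newcommand{\Back}{\mathrm{Back}}

\title{Local search for the Traveling Salesman Problem has exponential running time for neighborhoods of size up to $(n!)^{1-\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $k\ge2$, the $k$-Opt algorithm for the Traveling Salesman Problem is known to need exponentially many iterations in the worst case, whichever pivot rule is used. We show that larger neighborhoods do not help. Take any neighborhood that contains the 2-Opt moves, is defined independently of the edge weights, and gives each tour at most $(n!)^{1-\eps}$ neighbors. We prove that local search with this neighborhood needs exponentially many iterations for every pivot rule. The exponent $1-\eps$ cannot be replaced by~$1$. We also construct a single instance on which $k$-Opt needs $2^{\Omega(n)}$ iterations for every pivot rule and every $k$ from $2$ to $(1-\eps)n$. The results are unconditional and hold for metric instances.
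\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) one looks for a lightest Hamiltonian cycle, or \emph{tour}, in a complete graph on $n$ vertices with edge weights. Many heuristics for it are local search algorithms. Such an algorithm is given by a \emph{neighborhood}, which lists for each tour the tours that may replace it, and a \emph{pivot rule}, which picks one of the lighter tours on this list. The standard example is $k$-Opt, where the neighbors of a tour differ from it in at most $k$ edges.

With an unfortunate pivot rule, $k$-Opt can make exponentially many iterations~\cite{CKT,ERV}. A much stronger statement is the \emph{all-exp} property: there are instances and initial tours on which every pivot rule needs exponentially many iterations. Krentel~\cite{Kre} established it for very large constants $k$. Heimann, Hoang, and Hougardy proved it for $k\ge5$~\cite{HHH24}, then for $k\in\{3,4\}$~\cite{HHH25}, and recently for $k=2$~\cite{HHH26}.

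The usual remedy for a slow or weak local search is a larger neighborhood. There is an extensive literature on neighborhoods of exponential size that can be searched efficiently~\cite{DW,AEOP}, and on methods that remove a large part of the tour and rebuild it~\cite{Shaw,SSSD}. The results above say little about these. Hardness in the sense of the class PLS~\cite{JPY} passes from a neighborhood to every larger one, but it yields only conditional lower bounds, and only for neighborhoods that can be searched efficiently. The all-exp property does not pass on in this way, because additional moves create shortcuts. For example, the instances of~\cite{HHH24} depend on $k$, and their bound is $2^{\Omega(n/k)}$. This leaves the question whether some well-chosen neighborhood makes local search converge quickly.

We show that none does, unless it contains $(n!)^{1-o(1)}$ tours. By a neighborhood we mean any map $N$ that assigns a set of tours to each tour on the vertex set $[n]$. Its \emph{size} is $\max_\tau|N(\tau)|$. We do not assume that $N$ is symmetric or can be searched efficiently. The pivot rule may use the weights in any way, but $N$ itself is fixed before the weights are chosen. A tour is \emph{2-optimal} if no exchange of two edges improves it.

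\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $c>0$ such that the following holds for all $s\ge1$ and $n\ge s^{1+\eps}/c$. For every neighborhood $N$ of size at most $s^n$ there are a metric TSP instance on $n$ vertices and an initial tour, such that every sequence of improving $N$-moves from this tour to a 2-optimal tour has length at least $2^{cn/s^{1+\eps}}$.
\end{theorem}

If $N$ contains the 2-Opt moves, then its local optima are 2-optimal. Taking $s$ constant, or $s=n^{1-\eps}$, we get the following.

\begin{corollary}\label{cor:main}
For every $\eps>0$, every family of neighborhoods that contain the 2-Opt moves and have size at most $(n!)^{1-\eps}$ has the all-exp property. For each $\gamma<\eps$ and all large $n$, there is an instance on which every pivot rule needs at least $2^{n^\gamma}$ iterations. If the size is $2^{O(n)}$, the bound is $2^{\Omega(n)}$.
\end{corollary}

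The neighborhood of all tours leads to an optimum in one iteration, so the exponent $1-\eps$ is best possible. The corollary covers the pyramidal, dynasearch, Balas--Simonetti (with fixed parameter), and assignment neighborhoods (see~\cite{DW,AEOP}), each combined with 2-Opt, and also their union. It even covers the algorithm that, in addition to 2-Opt moves, may delete any $99\%$ of the vertices and reinsert them optimally. For $k$-Opt we obtain a stronger bound, from an instance that does not depend on $k$.

\begin{theorem}\label{thm:kopt}
For every $\eps>0$ there is a $c>0$ such that for all large $n$ there are a metric TSP instance on $n$ vertices and an initial tour with the following property. For every $k$ with $2\le k\le(1-\eps)n$ and every pivot rule, $k$-Opt makes at least $2^{cn}$ iterations.
\end{theorem}

Both theorems come from one construction (Section~\ref{sec:construction}). A small part of the instance is a \emph{clock} that counts to an exponentially large number. Nearly all vertices belong to the \emph{board}, which has to display an error-correcting encoding of the leading digits of the clock. Tours with distant times therefore share hardly any edges, which gives Theorem~\ref{thm:kopt} (Section~\ref{sec:kopt}). If the board is wired at random, then one such tour reveals almost nothing about the other. Hence no fixed list of neighbors contains a shortcut, which gives Theorem~\ref{thm:main} (Section~\ref{sec:general}).

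The main difficulty is that an arbitrary neighborhood may jump to any lighter tour. So it is not enough to follow one intended run. We have to describe \emph{all} tours that are no heavier than the initial one, and to show that each of them has an improving 2-Opt move until the clock has run out (Section~\ref{sec:correspondence}).

Several ingredients have predecessors. Long paths whose distant points stay far apart appear as circuit codes~\cite{Sin} and as long path problems~\cite{HGD}, where the objective function may be arbitrary. Here it has to be the weight of a tour. The board is rearranged by exchanges around a fixed endpoint, as in~\cite{LK,Pos}. The clock enforces its clauses in a way that resembles constraint logic~\cite{HD}. The only earlier result that we use is the existence of good codes with linear-size encoders~\cite{Spi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tours and swaps}
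As in~\cite{HHH26}, \emph{exponential} means at least $2^{n^\gamma}$ for some constant $\gamma>0$. A \emph{2-swap} replaces two edges of a tour by two other edges. Orient a tour and delete two disjoint edges. Joining their two tails and joining their two heads gives a tour, and this is the only 2-swap on these edges that does so.

\subsection{Levels}
Our edge weights are vectors of integers of absolute value $O(n)$, and tours are compared lexicographically. The coordinates are called \emph{levels}, and the entries are called \emph{costs}. Costs that we do not mention are zero. There will be $O(n)$ levels. Reading the vectors as numbers in a sufficiently large base gives equivalent integer weights with $O(n\log n)$ bits. Adding a large constant to all weights then makes the instance metric and preserves the order of the tours.

\subsection{Codes}
Spielman~\cite{Spi} constructed binary codes of constant rate and relative distance at least some constant $\delta>0$ that are encoded by circuits of linear size. By padding, we may assume that they exist for every message length. The next lemma is the distance amplification of~\cite{ABNNR}.

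\begin{lemma}\label{lem:code}
For every $\eta>0$ there is a $q$ such that for every $\beta$ there is a map $C\colon\{0,\dots,2^\beta-1\}\to[q]^\beta$, computed by a circuit of size $O(\beta)$, for which the words of any two distinct arguments agree in at most $\eta\beta$ positions.
\end{lemma}
\begin{proof}
Encode the argument with Spielman's code. Let each of the $\beta$ symbols consist of $d$ bits of the result, at positions chosen independently at random, so that $q=2^d$. Two given words agree in more than $\eta\beta$ symbols with probability at most $2^\beta(1-\delta)^{d\eta\beta}$. For a large constant $d$ this is less than $4^{-\beta}$, and a union bound finishes the proof.
\end{proof}

\section{The main construction}\label{sec:construction}

The construction has integer parameters $q,r,m\ge2$ and $K,\beta\ge1$, and it uses a code $C$ from Lemma~\ref{lem:code}. We describe a graph $G$. The other pairs of vertices are called \emph{non-edges}.

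\subsection{Gaps and switches}
Some edges of $G$ are declared \emph{rigid}. A \emph{switch} $X$ is a rigid edge $X^0X^1$. A \emph{gap} is a position at which a vertex can be inserted into the tour. It has a left and a right \emph{end}, and each end is a \emph{plain} vertex or a switch. The two ends are joined by the \emph{bypass} of the gap. The bypass, and all other edges that we attach to an end of the gap, are said to lead \emph{into} the gap. Switches occur in two ways.
\begin{itemize}
\item A \emph{joint} consists of the right end $X$ of one gap and the left end $Y$ of another. For $\alpha,\alpha'\in\{0,1\}$, the edge $X^{1-\alpha}Y^{1-\alpha'}$ is the \emph{link} for the values $(\alpha,\alpha')$. All four links are in $G$ unless we say otherwise. In a tour, a switch $X$ of a joint has \emph{value} $\alpha$ if its edge into its gap is at $X^\alpha$.
\item A \emph{lock} $Z$ is the right end of one gap and the left end of another. One of the two gaps belongs to the board. The other one is the \emph{socket} of $Z$, and its second end is plain. The lock has value $\alpha$ if its edge into the socket is at $Z^\alpha$ and its edge into the board gap is at $Z^{1-\alpha}$. It is \emph{open} at value $0$ and \emph{closed} at value $1$.
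\end{itemize}
An edge to a switch stands for two edges of $G$, one for each value. If we say that the edge \emph{requires} a value, then only the corresponding copy is in $G$. To \emph{flip} a switch is to reverse its rigid edge in the tour. This is a 2-swap that changes the value and keeps the two neighbors.

Joints and locks connect the gaps into \emph{strings}, each of which begins and ends with a plain vertex. We will arrange the strings and the rows of the board in a cyclic order, from left to right, and join consecutive ones by rigid edges.

Non-edges have cost $1$ on the first level. Rigid edges have cost $-1$ on the second level, and links have cost $-1$ on the third. A tour is \emph{admissible} if it lies in $G$ and contains all rigid edges and one link of each joint. A tour with all rigid edges cannot contain two links of one joint. So the admissible tours, if there are any, are exactly the tours that are optimal on the first three levels. In particular, \emph{every tour that is no heavier than an admissible tour is admissible.}

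Let a vertex $f$ be adjacent to both ends of two gaps $g$ and $g'$. An edge between the left ends of $g$ and $g'$ is called a \emph{chord}. In a tour, $f$ is \emph{in} $g$ if its neighbors are the ends of $g$. It is \emph{between} $g$ and $g'$ if its neighbors are the two right ends and the chord is used. We move $f$ from $g$ to a bypassed gap $g'$ by two 2-swaps:
\begin{enumerate}
\item[(M1)] Replace the edge from $f$ to the left end of $g$ and the bypass of $g'$ by the chord and the edge from $f$ to the right end of $g'$. Now $f$ is between $g$ and $g'$.
\item[(M2)] Replace the chord and the edge from $f$ to the right end of $g$ by the bypass of $g$ and the edge from $f$ to the left end of $g'$. Now $f$ is in $g'$.
\end{enumerate}
If a tour traverses both gaps from left to right, then (M1) gives a tour.

\subsection{The board}\label{sec:board}

\paragraph{Rows and tiles.}
The board consists of $\beta$ \emph{blocks}, each with \emph{columns} $1,\dots,r$. The elements of $[q]$ are \emph{colors}. Let $\Lambda=[m]^{[r]\times[q]}$, and let $e_{j,a}$ be the unit vector of the coordinate $(j,a)$. A \emph{row} is a triple $R=(i,z,\kappa)\in[\beta]\times\Lambda\times[K]$. It belongs to block $i$ and has two vertices, its \emph{terminals}, which we regard as lying in columns $0$ and $r+1$ at \emph{position} $z$. A pair of a row and a column in $[r]$ is a \emph{cell}. The number of rows is $\rho=\beta m^{rq}K$.

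Column $j$ of block $i$ has a vertex $(i,j,x,\kappa)$, called a \emph{tile} at position $x$, for every $x\in\bigcup_a(\Lambda-e_{j,a})$ and $\kappa\in[K]$. Fix permutations $\pi_{i,z,j,a}$ of $[K]$. They are arbitrary until Section~\ref{sec:general}. For $R=(i,z,\kappa)$ put
\[
R[j,a]=\bigl(i,\ j,\ z-e_{j,a},\ \pi_{i,z,j,a}(\kappa)\bigr).
\]
This is the tile that fills the cell $(R,j)$ when the cell has color $a$. For all $R$, $j$, $a$, and $b$, the \emph{row edges} join $R[j,a]$ to $R[j+1,b]$, the left terminal of $R$ to $R[1,a]$, and $R[r,a]$ to the right terminal. The endpoints of a row edge determine its row and its colors, as one sees from the difference of their positions.

A tile \emph{has} color $a$ if it equals $R[j,a]$ for some $R$, which is then unique. A \emph{boundary tile} is one that lacks some color. A \emph{layout} colors all cells so that they receive distinct tiles. It turns each row into a path between its terminals. The tiles that it does not use are \emph{parked}.

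\paragraph{Lines.}
Fix a block, a column $j$, and colors $a\ne b$. The tiles that have color $a$ or $b$ fall into sequences $y_1,\dots,y_h$ with
\[
y_p=R_p[j,a],\qquad y_{p+1}=R_p[j,b]\qquad(1\le p<h)
\]
for rows $R_1,\dots,R_{h-1}$, where $y_1$ lacks $b$ and $y_h$ lacks $a$. There are no cyclic sequences, because the position changes by $e_{j,a}-e_{j,b}$ in each step. We call these sequences the \emph{lines} from $a$ to $b$. To \emph{execute} a line is to recolor its cells from $a$ to $b$. This replaces the \emph{old} tile $y_p$ of $R_p$ by the \emph{new} tile $y_{p+1}$, so $y_h$ enters the rows and $y_1$ becomes parked.

The \emph{height} of a row at position $z$ is $\sum_{j,a}a\,z_{j,a}$. Along a line it changes by $a-b$ in each step. The line is \emph{rising} if $a>b$, and \emph{falling} otherwise.

Each line $L$ has two gaps, its \emph{exit} $O_L$ and its \emph{entry} $E_L$. The \emph{places} $0,1,\dots,h$ of $L$ are $O_L$, the cells of $R_1,\dots,R_{h-1}$ in column $j$, and $E_L$. The ends of place $p$, for $0<p<h$, are $R_p[j-1,b]$ and $R_p[j+1,a]$, where a terminal is meant if the column is $0$ or $r+1$. We denote the ends of place $p$ by $c_p$ and $d_p$. Here $c_p$ is the left end if $L$ is rising, and the right end if $L$ is falling. We call $c_0$ the \emph{pivot}.

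In the cyclic order we sort the rows by height, breaking ties in a fixed way. The strings containing the exits of rising lines and the entries of falling lines come before all rows. All other strings come after them. Thus, in one of the two directions, the cyclic order meets $c_0,d_0,c_1,d_1,\dots,c_h,d_h$ in this order.

\paragraph{The gaps of the board.}
\begin{itemize}
\item Each boundary tile $y$ has a \emph{parking gap} $P_y$ and is adjacent to both of its ends. The left end is a lock $A_y$, and the right end is a lock $B_y$. The edge $yB_y$ requires $B_y$ to be open. All edges from $A_y$ into $P_y$, except $yA_y$, require $A_y$ to be open.
\item The entry $E_L$ has a plain left end, and its right end is a lock $Z_L$. The tile $y_h$ is adjacent to both ends, and there is a chord between $E_L$ and $P_{y_h}$. All edges from $Z_L$ into $E_L$, except the bypass, require $Z_L$ to be open.
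\item Both ends $c_0,d_0$ of the exit $O_L$ are locks. The tile $y_1$ is adjacent to both, and there is a chord between $O_L$ and $P_{y_1}$. All edges from $d_0$ into $O_L$, except the bypass, require $d_0$ to be open. Finally, \emph{transit edges} join the pivot $c_0$ to $c_1,\dots,c_h$ and to $y_h,\dots,y_2$. They require the pivot to be open.
\end{itemize}
No edge into a board gap requires a lock to be closed.

\paragraph{Costs.}
The board uses the last level. The row edge $R[j,a]R[j+1,b]$ costs $\operatorname{sign}(b-a)$. The edges from an open pivot to
\begin{equation}\label{eq:fan}
d_0,\ c_1,\ \dots,\ c_h,\ y_h,\ \dots,\ y_1
\end{equation}
cost $0,-10,-20,\dots$ in this order. With a closed pivot, the bypass of $O_L$ costs $-2$ and $c_0y_1$ costs $0$. The chord at $O_L$ costs $-1$. The bypass of $E_L$ costs $2$, and the chord at $E_L$ costs $1$.

\paragraph{How a line is executed.}
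Consider a tour that follows the cyclic order, has an open pivot, uses the old tiles of $L$ and the ends $c_p,d_p$ in its rows, and has $y_h$ in $E_L$ and $O_L$ bypassed. Call this state $\Fwd_0$. A place $p$ with $0<p<h$ is \emph{split} if it has the edges $y_{p+1}c_p$ and $y_pd_p$. It is \emph{crossed} if it has the edges $y_pc_p$ and $y_{p+1}d_p$. For $1\le p\le h$ we define two further states. Both contain $d_0y_1$, and in both the places $1,\dots,p-1$ are split.
\begin{itemize}
\item $\Fwd_p$ contains $c_0c_p$ and $y_pd_p$, and each place $p'>p$ holds $y_{p'}$.
\item $\Back_p$ contains $c_0y_p$, each place $p'$ with $p\le p'<h$ holds $y_{p'+1}$, and $E_L$ is bypassed.
\end{itemize}
So in $\Back_1$ the rows have their new tiles and $y_1$ is in $O_L$.

\begin{observation}\label{obs:line}
The states $\Fwd_0,\dots,\Fwd_h,\Back_h,\dots,\Back_1$ are tours. Each arises from the previous one by an improving 2-swap that joins the pivot to the next vertex of~\eqref{eq:fan}. Moreover, a split place costs less than a crossed one.
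\end{observation}
\begin{proof}
We pass from $\Fwd_{p-1}$ to $\Fwd_p$ by reversing the path that starts after $c_0$ and ends at $c_p$. The part of the tour from $y_p$ to $c_0$ keeps its direction, so this can be repeated. We obtain $\Back_p$ from $\Fwd_{p-1}$ by inserting $y_p$ into the edge at the pivot and changing the contents of the places $p,\dots,h$. Hence all states are tours. Consecutive states differ in two edges. The edge at the pivot becomes cheaper by $10$, and the other exchange costs at most $3$.

In a place of $L$, the edges from the left end to $y_p$ and from $y_{p+1}$ to the right end each cost $\operatorname{sign}(a-b)$, unless they meet a terminal. As $r\ge2$, at most one of them does. The other two edges cost $0$. The first pair is the crossed one if $a>b$, and the split one if $a<b$.
\end{proof}

\subsection{The schedule}\label{sec:schedule}
List all lines, sorted by block and then by column. Add dummy entries, at least one at each end, so that the length of the list is a power of two. The entries are called \emph{slots}. A \emph{time} is a number $t\in\{0,\dots,T\}$, where $T=2^\ell-1$. Its binary digits specify, from the most significant one on, an \emph{epoch} $\mu<2^\beta$, a slot, and one of four \emph{stages}.

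At the start of epoch $\mu$, all cells of block $i$ have color $C(\mu)_i$. During the epoch we execute, each in its slot, the lines of block $i$ from $C(\mu)_i$ to $C(\mu+1)_i$. All other slots are \emph{idle}, and so is the whole last epoch. The \emph{current layout} at time $t$ is the layout at the start of the slot of $t$. Since the columns are recolored from left to right, an executed line finds exactly the ends $c_p,d_p$ in its rows.

Next we define a set $F(t)$ of locks, which are to be open while the time advances from $t$ to $t+1$. The \emph{resting set} of a layout contains $B_y$ for each parked tile $y$, and $A_y$ for each other boundary tile $y$. In an idle slot, $F(t)$ is the resting set of the current layout. We put $F(-1)=F(0)$. In the slot of an executed line $L$, let $F^\circ$ be the resting set of the current layout with $B_{y_h}$ replaced by $A_{y_h}$. Then $F(t)$ is as follows.
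\begin{center}
\begin{tabular}{c|l|l|l}
stage & $F(t)$ & $F(t-1)\setminus F(t)$ & purpose\\\hline
1 & $F^\circ\cup\{Z_L\}$ & $B_{y_h}$ & move $y_h$ to $E_L$\\
2 & $F^\circ\cup\{c_0,d_0\}$ & $Z_L$ & shift the tiles\\
3 & $F^\circ\cup\{d_0\}$ & $c_0$ & close the pivot\\
4 & resting set of the new layout & $d_0,\ A_{y_1}$ & move $y_1$ to $P_{y_1}$
\end{tabular}
\end{center}

Let $J$ be the number of lines plus the number of boundary tiles. The map $t\mapsto F(t)$ has a circuit of size $O(\beta+J)$, with a constant that depends only on $q$ and the code. Indeed, we compute $C(\mu)$ and $C(\mu+1)$, and we compute for every slot whether it is past or present. Whether a lock belongs to $F(t)$ then depends only on the stage, two colors, and the status of at most $q^2$ slots.

\subsection{The clock}\label{sec:clock}

\paragraph{A monotone circuit.}
The clock stores the time $t$, with binary digits $t_1,\dots,t_\ell$, in the reflected Gray code: $x_1=t_1$ and $x_i=t_{i-1}\oplus t_i$. The step from $t$ to $t+1$ is called \emph{tick} $t$. An even tick changes $x_\ell$. An odd tick changes the bit that precedes the last $1$ of $x$.

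\begin{lemma}\label{lem:circuit}
There is a circuit $\Phi$ of size $O(\beta+J)$, made of constants and of AND and OR gates with two inputs, that reads the literals $x_i,\neg x_i$ and has a gate $\out(Z)$ for each lock $Z$, such that the following holds on the Gray code of any time $t$.
\begin{enumerate}
\item[(a)] We have $\out(Z)=1$ if and only if $Z\in F(t-1)\cup F(t)$.
\item[(b)] If $t<T$ and both literals of the bit changed by tick $t$ are set to $0$, then still $\out(Z)=1$ for all $Z\in F(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $x'$ from $x$ by setting $x_\ell$ to $0$. Obtain $x''$ from $x$ by setting the bit before the last $1$, if there is one, to $0$. The even number in $\{t-1,t\}$ is the time encoded by $x'$, rounded down to an even number. The odd one is the time encoded by $x''$, rounded down to an odd number. By De Morgan's laws, there are monotone circuits of size $O(\beta+J)$ that compute $F$ at these two numbers from the bits of $x'$ and $x''$ and their complements. Let $\out(Z)$ be the OR of the two results.

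The word $x'$ is available without reading $x_\ell$, which gives (b) for even $t$. For $x''$, put $\theta_\ell=0$, $\bar\theta_\ell=1$, and for $i<\ell$ put
\[
\theta_i=x_{i+1}\wedge\neg x_{i+2}\wedge\dots\wedge\neg x_\ell,\qquad
\bar\theta_i=\neg x_{i+1}\vee x_{i+2}\vee\dots\vee x_\ell .
\]
Then $x''_i=x_i\wedge\bar\theta_i$ and $\neg x''_i=\neg x_i\vee\theta_i$. All this takes $O(\ell)$ gates, and (a) holds. Now let an odd tick change $x_i$, and set both literals of $x_i$ to $0$. The functions $\theta,\bar\theta$ with index at least $i$ do not read $x_i$. Those with a smaller index are decided by $x_{i+1}=1$. As $\theta_i=1$ and $\bar\theta_i=0$, the bits of $x''$ and their complements are unchanged.
\end{proof}

The \emph{variables} are the bits $x_i$ and the gates of $\Phi$. We use \emph{clauses} which say that a gate can be true only if its inputs justify it. For $v=\lambda\wedge\lambda'$ these are $\neg v\vee\lambda$ and $\neg v\vee\lambda'$. For $v=\lambda\vee\lambda'$ the clause is $\neg v\vee\lambda\vee\lambda'$, and for a constant $v=0$ it is $\neg v$. In addition, each lock $Z$ has a \emph{plug}. This is a clause with the single literal $\out(Z)$, which may instead be satisfied by closing $Z$.

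Given $x$, evaluate $\Phi$ as in Lemma~\ref{lem:circuit}(b), or as in (a) if $t=T$. The \emph{signal} $\sigma(\lambda)$ of an input literal or a gate is its value in this evaluation. For a gate $v$ we put $\sigma(\neg v)=1-\sigma(v)$. The \emph{target} of a gate $v$ is $\sigma(v)$. The target of $x_i$ is $1\oplus x_1\oplus\dots\oplus x_{i-1}$. Thus $x_i$ differs from its target exactly if $t_i=0$. In particular, this holds for the bit changed by tick $t$.

\paragraph{Tokens, sensors, and followers.}
A \emph{token} is a vertex $f$ with one, two, or three gaps. It is adjacent to both ends of each of its gaps, and there is a chord between any two of them. These edges \emph{belong} to $f$. A token \emph{pins} a switch if all its edges at that switch require the value $1$. A gap is \emph{private} if it is a gap of only one token. Every token and every switch has a level of its own, on which costs are assigned as follows.
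\begin{itemize}
\item A token has a \emph{price} for each of its gaps. The price may depend on the value of the left end if that end is a follower (see below). Different gaps of a token always have different prices. The edge from the token to a left end costs twice the price, and a chord costs the sum of the two prices.
\item A \emph{sensor} is an end of a gap that \emph{watches} one of the tokens of this gap. It \emph{wants} the value $0$ if its edge into the gap goes to this token, and the value $1$ otherwise. An edge into the gap costs $1$ if it gives the sensor a value that it does not want.
\item A \emph{wire} is a joint whose first switch is a sensor. Its second switch is a \emph{follower}. The follower wants the value of the sensor or, if we so choose, its negation. A link costs $1$ if it gives the follower a value that it does not want.
\end{itemize}
To \emph{steer} a token with two gaps by a bit, we let a follower at the left end of one gap receive this bit. The price of that gap is $0$ or $2$, depending on the bit, and the price of the other gap is $1$.

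\paragraph{The tokens.}
Each variable $v$ is a token with gaps $g(v)$ and $g(\neg v)$. It is steered at $g(v)$ towards its target. A literal $\lambda$ of $v$ is \emph{false} when the token is in $g(\lambda)$.

Each literal $\lambda$ has a \emph{chain} with indices $j=1,\dots,\nu$, where $\nu-1$ is the number of its occurrences in clauses and plugs. For each $j$ the chain has gaps $g_j,g_j',o_j$ and tokens $M_j,S_j,U_j$. We put $g_0'=g(\lambda)$. Each lock $Z$ has a further token, its \emph{opener}. Each of these tokens has a gap called \emph{on} and a gap called \emph{off}:
\begin{center}
\begin{tabular}{l|l|l|l|l}
token & on & off & steered at & prefers on if and only if\\\hline
$M_j$ & $g'_{j-1}$ & $g_j$ & $g_j$ & $\sigma(\lambda)=1$\\
$S_j$ & $g_j$ & $o_j$ & $o_j$ & $\sigma(\lambda)=1$\\
$U_j$ & a private gap & $g_j'$ & the private gap & $\sigma(\lambda)=1$\\
opener of $Z$ & socket of $Z$ & a private gap & the private gap & $\sigma(\out(Z))=1$
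\end{tabular}
\end{center}
The right end $X_j$ of $g_j$ and the left end $Y_j$ of $g'_j$ form a joint from which the link for $(1,1)$ is omitted. Both are sensors: $X_j$ watches $S_j$, and $Y_j$ watches $U_j$. The token $M_j$ pins $X_j$ and, if $j\ge2$, also $Y_{j-1}$. Each lock is a sensor at its socket and watches its opener.

Each clause and each plug is a token. For each of its literals it has one of the gaps $o_2,\dots,o_\nu$ in the chain of that literal, and different occurrences use different gaps. The gap $o_1$ is not used in this way. The gap of the $i$th literal has price $i$ if the signal of that literal is $1$, and price $4+i$ otherwise. The plug of $Z$ also has the socket of $Z$ as a gap, at price $4$, and it pins $Z$.

\paragraph{Computing signals and targets.}
For each literal $\lambda$ of a bit $x_i$, the right end of $g(\lambda)$ is a sensor that watches $x_i$. It wants the truth value of $\lambda$. A \emph{relay} is a token with two private gaps whose left ends are followers, with values $\alpha$ and $\alpha'$. The first gap has price $4-2\alpha$, and the second has price $1+2\alpha'$. So the relay prefers the first gap exactly if $\alpha=\alpha'=1$. Sensors at the two right ends that watch the relay provide $\alpha\wedge\alpha'$ and its negation. If one or both inputs are fixed, by using a plain end and a constant price, the relay provides fan-out or a constant. Since followers can negate, $O(\beta+J)$ relays and wires suffice to compute all signals and targets and to deliver them to the steering followers. For the target of $x_i$ we use only $x_1,\dots,x_{i-1}$. All ends not specified so far are plain.

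The wiring is acyclic. Hence we can order the levels so that each token precedes the sensors that watch it, each sensor precedes its follower, and each follower precedes the tokens whose prices depend on it. For the same reason, and because every gap $g'_j$ and every socket has a plain end, the gaps do form strings.

\begin{observation}\label{obs:levels}
Suppose that (M1) or (M2) moves a token, or that a flip changes a switch, and that the tour is admissible before and after. Then no level before the level of this token or switch changes. So the 2-swap is improving if it moves the token towards a cheaper gap, or if it gives the switch the value it wants.
\end{observation}

\begin{observation}\label{obs:forest}
The incidence graph of the tokens and their gaps is a forest, and each of its trees contains at most one socket.
\end{observation}

To see the latter, note that a variable lies on a path that ends in the gaps $o_1$ of its two chains. For $j\ge2$, the private gap of $U_{j-1}$ and $U_{j-1},g'_{j-1},M_j,g_j,S_j,o_j$ form a path. A clause joins up to three such paths. A plug joins one such path to a socket, its opener, and the private gap of the opener. Each relay and each $U_\nu$ forms a component with its two gaps.

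\subsection{Size and initial tour}\label{sec:initial}
The position of a boundary tile in column $j$ has a coordinate $(j,a)$ equal to $0$ or $m$. Each boundary tile is the first tile of at most $q^2$ lines. Hence $J=O(\rho/m)$, and also $\beta\le\rho/m$. So $G$ has $(r+2)\rho+O(\rho/m)$ vertices. The constants here do not depend on $m$, $K$, or $\beta$. By subdividing a rigid edge between two strings into rigid edges, we can raise the number of vertices to any larger $n$. Apart from row edges and transit edges, $G$ then has $O(n)$ edges.

The \emph{initial tour} follows the cyclic order. The board has the layout of time $0$, with the parked tiles in their parking gaps. The variables have their values on $x=0$. In the chain of a true literal, all tokens are on, $X_j=0$, and $Y_j=1$. In the chain of a false literal, all tokens are off, $X_j=1$, and $Y_j=0$. Each clause is in the gap of a true literal. If $\out(Z)$ is true, then the plug of $Z$ is in the gap of this literal and $Z$ is open. Otherwise the plug is in the socket and $Z$ is closed. All openers are off. Relays and wires are set arbitrarily. The open locks form the resting set $F(0)$, so this tour is admissible.

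\section{Correspondence between tours and times}\label{sec:correspondence}

\subsection{Admissible tours}

\begin{lemma}\label{lem:tokens}
In an admissible tour, every lock has a value, and every token is in a gap or between two gaps. Let $t$ be the time encoded by the tokens $x_1,\dots,x_\ell$, where a token between its gaps is read as $0$. Then every open lock belongs to $F(t-1)\cup F(t)$.
\end{lemma}
\begin{proof}
An end that is not a lock has exactly one tour edge into its gap. For a token $f$ and one of its gaps $g$, let $n(f,g)$ be the number of times that a tour edge belonging to $f$ leads into $g$. For fixed $f$, the sum of these numbers is even, since $f$ has two edges and each chord counts twice. For a fixed gap $g$ that is not a socket, the sum is $0$ or $2$. So the pairs with odd $n(f,g)$ form a subgraph of the incidence forest in which only sockets can have odd degree. A tree with an edge has two leaves. By Observation~\ref{obs:forest}, the subgraph therefore has no edges.

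It follows that a lock has an odd number of tour edges into its socket, hence exactly one, and so it has a value. Moreover, if a gap of a token is not bypassed, then the edges at both of its ends belong to the same token. We say that this token \emph{occupies} the gap. The right end is then adjacent to the token. So a token occupies one gap and is in it, or occupies two gaps and is between them.

Give each variable a truth value according to a gap that it occupies, in agreement with $t$. Suppose that a clause or a plug occupies the gap $o_j$ in the chain of $\lambda$. Then $S_j$ is in $g_j$, and so $M_j$ is in $g'_{j-1}$. Therefore $Y_{j-1}=1$ and $X_{j-1}=0$, and so $M_{j-1}$ is in $g'_{j-2}$. Continuing, we find that $M_1$ is in $g(\lambda)$, so $\lambda$ is true. Hence all clauses are satisfied, and every true gate evaluates to $1$ on $x$. If $Z$ is open, then its plug does not occupy the socket, so $\out(Z)$ is true. Now apply Lemma~\ref{lem:circuit}(a).
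\end{proof}

We call $t$ the \emph{time} of the tour, and we also speak of its epoch, slot, and stage.

\begin{lemma}\label{lem:board}
Let $\tau$ be an admissible tour. If its slot is idle, then its row edges are those of the current layout, the parked tiles are in their parking gaps, and all other gaps of the board are bypassed. In the slot of an executed line $L$ the same holds, except at the places of $L$ and the gaps $P_{y_1},P_{y_h}$. There, one of the following holds, and the gaps not mentioned are bypassed.
\begin{enumerate}
\item[(i)] The rows have their old tiles, and $y_h$ is in $P_{y_h}$, in $E_L$, or between them.
\item[(ii)] The rows have their new tiles, and $y_1$ is in $O_L$, in $P_{y_1}$, or between them.
\item[(iii)] A transit edge is used. The line is in a state $\Fwd_p$ or $\Back_p$, except that some split places may be crossed instead.
\end{enumerate}
In stage 1 we have (i), and in stage 4 we have (ii) with a closed pivot. In stages 2 and 3 the gaps $P_{y_1}$ and $P_{y_h}$ are bypassed.
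\end{lemma}
\begin{proof}
We treat an executed line $L$ from $a$ to $b$ in column $j$. For an idle slot, omit everything that refers to $L$. The \emph{row degree} of a vertex is its number of row edges.

\emph{Step 1: row degrees.} By Lemma~\ref{lem:tokens}, the locks of all other lines are closed, so their entries and exits are bypassed. Let $y\ne y_1,y_h$ be a boundary tile. If $y$ is parked in the current layout, then $A_y$ is closed, which forces $y$ to be in $P_y$. Otherwise $B_y$ is closed, which forces $P_y$ to be bypassed. Hence each vertex outside $W=\{y_1,\dots,y_h,c_1,\dots,c_{h-1}\}$ has the same row degree in $\tau$ as in the current layout.

\emph{Step 2: colors.} Fix a block. In the column that is being recolored, call both the old and the new color \emph{allowed}. In every other column, only its color in the current layout is allowed. Define a vector $\xi$ by $\xi_{j',\alpha}=0$ if $\alpha$ is allowed in column $j'$, and $\xi_{j',\alpha}=(-1)^{j'+1}$ otherwise. For a tile or terminal $v$ in column $j'$ put
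\[
\psi(v)=(-1)^{j'}\langle\xi,\ \pos(v)-x^*\rangle ,
\]
where $x^*$ is the position of $y_1$ in the block of $L$, and is arbitrary in other blocks. For the row edge from $u=R[j',\alpha]$ to $v=R[j'+1,\alpha']$ we get
\[
\psi(u)+\psi(v)=(-1)^{j'+1}\xi_{j',\alpha}+(-1)^{j'}\xi_{j'+1,\alpha'} .
\]
This is the number of colors of the edge that are not allowed. The same holds for edges at terminals. The positions of the vertices in $W$ differ only in allowed coordinates, so $\psi$ vanishes on $W$. By Step 1, the sum of $\psi(u)+\psi(v)$ over the row edges of the block is the same for $\tau$ as for the current layout, where it is $0$. So $\tau$ uses only row edges whose colors are all allowed.

\emph{Step 3: all edges outside $L$.} A vertex that is not in or next to a column being recolored has no allowed row edges other than those of the layout. So it uses all of them. This determines all row edges that do not meet column $j$ of the block of $L$. What remains splits into the lines from $a$ to $b$ in that column, and each end of one of their cells needs exactly one more edge. In such a line other than $L$, the first tile has row degree $2$ or $0$, as in the layout. It thus takes both ends of the first cell or neither. This decides whether the second tile takes both ends of the second cell or neither, and so on. So this line agrees with the layout.

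\emph{Step 4: the line $L$.} Suppose first that no transit edge is used. The four ends of $O_L$ and $P_{y_1}$ are covered by bypasses, by the chord between these gaps, and by edges to $y_1$. So $y_1$ has an even number of edges into these gaps, and its row degree is $2$ or $0$. As in Step 3, all rows of $L$ have their old tiles or all have their new tiles. The remaining tile, $y_h$ or $y_1$, has both edges in its two gaps. A right end of one of the four gaps can now use only its bypass or its tile. This gives (i) or (ii).

The statements on stages follow from the table in Section~\ref{sec:schedule} and Lemma~\ref{lem:tokens}. In stage 1 the locks $c_0,d_0,B_{y_1}$ are closed. In stage 4 the locks $c_0,Z_L,B_{y_h}$ are closed. In stages 2 and 3 the locks $B_{y_1},B_{y_h}$ are closed.

Now suppose that a transit edge goes to $c_p$ or to $y_p$. Then the stage is 2 or 3, so no chord of $L$ is used, and $d_0$ is adjacent to $y_1$. By induction on $p'<p$, the tile $y_{p'}$ takes exactly one end of place $p'$, and $y_{p'+1}$ takes the other. So these places are split or crossed. If the transit edge goes to $c_p$, then $y_p$ takes $d_p$, and every later place $p'$ holds $y_{p'}$. If it goes to $y_p$, then $y_p$ has no further edge, every place $p'$ with $p\le p'<h$ holds $y_{p'+1}$, and $E_L$ is bypassed. This is (iii).
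\end{proof}

\subsection{Admissible tours that are 2-optimal}
Whether a 2-swap gives a tour depends on the directions of its two edges. The next lemma shows that unfinished moves can never all block each other in this way.

\begin{lemma}\label{lem:defects}
A 2-optimal admissible tour has no transit edge and no vertex between two gaps. Hence it follows the cyclic order.
\end{lemma}
\begin{proof}
Let $\tau$ be such a tour. A \emph{defect} is a crossed place, or a token or tile between two gaps. Each defect has a \emph{repair}, which exchanges two edges. A crossed place becomes split. By (M2), a token goes to the cheaper of its two gaps, $y_h$ goes to $E_L$, and $y_1$ goes to $P_{y_1}$. The new edges lie in $G$. Here we use that a chord respects the pins, and that the chord at $E_L$ requires $A_{y_h}$ to be open.

Each repair is improving if it gives a tour. For crossed places and tokens this follows from Observations~\ref{obs:line} and~\ref{obs:levels}. For $y_h$ the cost drops from $1$ to $0$, and for $y_1$ it drops from $-1$ to $-2$.

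Different repairs involve different edges. Performing all of them gives a tour $\tau'$, by Lemmata~\ref{lem:tokens} and~\ref{lem:board} and Observation~\ref{obs:line}. Orient $\tau'$, and cut it into paths by deleting the edges that the repairs added. A single vertex counts as a path with two ends, one for each deleted edge. The tour $\tau$ traverses each of these paths forwards or backwards.

Suppose that both directions occur. Then some deleted edge $uv$ leads from a path traversed forwards to a path traversed backwards. So $\tau$ leaves these paths at $u$ and at $v$. Thus $u$ and $v$ are the tails of the two edges of the defect whose repair adds $uv$. This repair joins the two tails and therefore gives a tour, a contradiction. So we may assume that $\tau$ traverses all paths forwards.

Suppose that $\tau$ has a transit edge. By Observation~\ref{obs:line}, the tour $\tau'$ has a 2-swap that joins the pivot to the next vertex $v$ of~\eqref{eq:fan}. It deletes the transit edge and an edge $f$ at $v$. So the pivot and $v$ are both tails or both heads of the deleted edges. If $f$ lies in $\tau$, the same swap gives a tour from $\tau$. Otherwise the state is $\Back_p$, the place $p-1$ is crossed in $\tau$, and $f=y_{p-1}d_{p-1}$. In $\tau$ the edge $y_{p-1}c_{p-1}$ has the direction at $v=y_{p-1}$ that $f$ has in $\tau'$. Deleting it instead of $f$ gives a tour, in which place $p-1$ holds $y_p$. In both cases the new tour is admissible and the cost drops by at least $10-3$, a contradiction.

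So there is no transit edge, and $\tau'$ follows the cyclic order, say from left to right. If a vertex were between two gaps in $\tau$, its chord would join the tails of two deleted edges. This is impossible when all paths are traversed forwards. Hence $\tau=\tau'$.
\end{proof}

A lock is \emph{held open} in a tour if its edge into the board requires it to be open.

\begin{lemma}\label{lem:clock}
In a 2-optimal admissible tour with time $t<T$, all locks of $F(t)$ are open, and some lock outside $F(t)$ is held open.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:defects}, (M1) always gives a tour. So Observation~\ref{obs:levels} yields two rules. First, a token has no cheaper gap that is bypassed and whose pins are satisfied. Second, a switch has the value it wants, unless its flip needs a non-edge. The switches of wires can always be flipped, and relays have private gaps. Following the wiring, we see that all signals and targets are delivered correctly. Call a literal \emph{good} if it is true and has signal $1$.

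\emph{(1) If $\lambda$ is good, then all tokens of its chain are on.} Each $U_j$ is on, because that gap is private. The variable is not in $g(\lambda)$, so $M_1$ is on. If $M_j$ is on, then $g_j$ is free for $S_j$, so $S_j$ is on. Then $X_j$ wants and has the value $0$. So $Y_j$, which wants $1$, has the value $1$. Hence $M_{j+1}$ is on.

Consequently, a clause or plug with a good literal is in the gap of a literal with signal $1$.

\emph{(2) If $\sigma(\lambda)=0$ and no clause or plug is in the chain of $\lambda$, then $M_1$ is off.} All $S_j$ are off. Suppose that $j=\nu$ or that $M_{j+1}$ is off. Then $U_j$ is off, so $Y_j$ wants and has the value $0$. So $X_j$, which wants $1$, has the value $1$. Hence $M_j$ is off, and (2) follows by downward induction.

In the situation of (2), the gap $g(\lambda)$ is free for the variable. So if the target of the variable makes $\lambda$ false, then $\lambda$ is false.

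\emph{(3) Every gate $v$ with $\sigma(v)=1$ is true.} We use induction from the inputs of $\Phi$ to the outputs. Input literals with signal $1$ are true. Every clause that contains $\neg v$ also contains an input of $v$ with signal $1$, which is good. So no clause is in the chain of $\neg v$. By (2), $\neg v$ is false.

Let $Z\in F(t)$. By Lemma~\ref{lem:circuit}(b) and (3), the literal $\out(Z)$ is good. So the plug is not in the socket, the opener is in it, and $Z$ wants to be open. No edge of the board prevents this, so $Z$ is open.

Now assume that no lock outside $F(t)$ is held open. If $\sigma(\out(Z))=0$, then $Z\notin F(t)$ and the opener of $Z$ is off. So $Z$ is closed, and the plug is in the socket.

\emph{(4) Every gate $v$ with $\sigma(v)=0$ is false.} We use induction from the outputs to the inputs. No plug is in the chain of $v$. A clause containing the literal $v$ belongs to a later gate $v'$. If $\sigma(v')=0$, then $\neg v'$ is good by induction. If $\sigma(v')=1$, then the clause contains an input of $v'$ with signal $1$, which is good by (3). So no clause is in the chain of $v$. By (2), $v$ is false.

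Finally, let $\lambda$ be the literal that is true at time $t$ and false at time $t+1$. It has signal $0$, and the target of its variable makes it false. The argument for (4) applies to $\lambda$ as well and shows that $\lambda$ is false, a contradiction.
\end{proof}

\begin{lemma}\label{lem:end}
Every 2-optimal admissible tour has time $T$.
\end{lemma}
\begin{proof}
Suppose that the time is $t<T$. By Lemmata~\ref{lem:tokens} and~\ref{lem:clock}, all locks of $F(t)$ are open and some lock of $F(t-1)\setminus F(t)$ is held open. So the slot is that of an executed line $L$. By Lemmata~\ref{lem:board} and~\ref{lem:defects}, we are in case (i) or (ii), and the tile outside the rows is in a gap. We show in each stage that no lock of $F(t-1)\setminus F(t)$ is held open.

\emph{Stage 1.} The locks $A_{y_h}$ and $Z_L$ are open. If $y_h$ were in $P_{y_h}$, then (M1) towards $E_L$ would lower the cost from $2$ to $1$. So $P_{y_h}$ is bypassed, and $B_{y_h}$ is not held open.

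\emph{Stage 2.} The locks $c_0$ and $d_0$ are open. In case (i), the swap from $\Fwd_0$ to $\Fwd_1$ would be improving. So $E_L$ is bypassed, and $Z_L$ is not held open.

\emph{Stage 3.} Only a transit edge could hold the pivot open, and there is none.

\emph{Stage 4.} The lock $B_{y_1}$ is open and the pivot is closed. Suppose that $y_1$ is in $O_L$. Then $d_0$ is open, and so is $A_{y_1}$, because $P_{y_1}$ is bypassed. Hence (M1) towards $P_{y_1}$ would lower the cost from $0$ to $-1$. So $y_1$ is in $P_{y_1}$ and $O_L$ is bypassed, and neither $A_{y_1}$ nor $d_0$ is held open.
\end{proof}

\section{All-exp property for $k\le(1-\eps)n$}\label{sec:kopt}

For an admissible tour, call the block of its slot \emph{exceptional}. For a dummy slot, let block $1$ be exceptional. By Lemma~\ref{lem:board}, in every other block $i$ the row edges are those of a layout with a single color. In epoch $\mu$ this color is $C(\mu)_i$ or $C(\mu+1)_i$, and in the last epoch it is the former. Two admissible tours \emph{disagree} on a block if it is exceptional for neither and their colors in it differ.

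\begin{lemma}\label{lem:far}
For every $\eps\in(0,1)$ there are constants $q,r,m$, and $\beta_0\ge2/\eps$ with the following property. Let $n$ and $K$ satisfy
\[
\beta:=\Bigl\lfloor\frac{n}{(r+3)\,m^{rq}K}\Bigr\rfloor\ge\beta_0 .
\]
Then the construction gives an instance on $n$ vertices with $J\le\eps n$. Moreover, any two admissible tours whose epochs differ by at least $2$ disagree on blocks that together contain more than $(1-\eps)n$ cells.
\end{lemma}
\begin{proof}
Choose $r$, $\eta$, and $\beta_0\ge2/\eps$ so that
\[
\frac r{r+3}\cdot\frac{(1-4\eta)\beta-2}{\beta+1}>1-\eps\qquad\text{for all }\beta\ge\beta_0 .
\]
Take $q$ from Lemma~\ref{lem:code}. By Section~\ref{sec:initial}, for a large constant $m$ the graph has at most $(r+3)\rho\le n$ vertices before padding, and $J\le\eps n$.

Each of the two tours takes its colors from at most two codewords, and none of these serves both tours. So the tours disagree on at least $(1-4\eta)\beta-2$ blocks. A block has $rm^{rq}K$ cells, while $n<(r+3)m^{rq}K(\beta+1)$.
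\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kopt}]
Use Lemma~\ref{lem:far} with $K=1$, so that $\beta=\Omega(n)$. A row edge determines its colors. So if two tours disagree on a block, they share no row edge in it, and each of them has more row edges there than the block has cells. Hence admissible tours whose epochs differ by at least $2$ differ in more than $(1-\eps)n$ edges.

All tours in a run of $k$-Opt from the initial tour are admissible, and so each iteration changes the epoch by at most $1$. The run starts in epoch $0$ and ends at a 2-optimal tour. By Lemma~\ref{lem:end}, that tour has epoch $2^\beta-1$. So there are at least $2^\beta-1$ iterations.
\end{proof}

\section{All-exp property for arbitrary neighborhoods}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps_0\in(0,1/5)$ with $1/(1-5\eps_0)\le1+\eps$, and apply Lemma~\ref{lem:far} with $\eps_0$. The number $K\ge3$ will be fixed at the end. We choose all permutations $\pi_{i,z,j,a}$ independently and uniformly at random. The terminals and tiles get fixed names in $[n]$.

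Identify a line by its first tile and its two colors. These determine the position of its last tile, so there are at most $K$ possibilities for that tile. Let $G_0$ be the graph $G$ without row edges and transit edges. Once the last tiles of all lines are known, we can build $G_0$ and name its vertices by a fixed rule. So at most $K^J\le K^{\eps_0n}$ different graphs $G_0$ occur.

\emph{Records.} The \emph{record} of an admissible tour consists of its exceptional block, the colors of all other blocks, and the list of all its edges except the row edges in these other blocks. We count the records that occur for at least one choice of the permutations.
\begin{itemize}
\item There are at most $\beta q^\beta$ choices for the exceptional block and the colors.
\item There are at most $K^{\eps_0n}2^{O(n)}$ choices for $G_0$ and a subset of its edges.
\item There are at most $n^2+1$ choices for the transit edge or its absence.
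\item The exceptional block has at most $n/\beta$ tiles and terminals. Over all choices of the permutations, each has at most $2q^2K$ possible neighbors along row edges. So there are at most $(2q^2K+1)^{2n/\beta}$ choices for the row edges in this block.
\end{itemize}
As $\beta\ge2/\eps_0$, there are at most $A^nK^{2\eps_0n}$ records, where $A\ge1$ depends only on $\eps$.

A record and a choice of the permutations together define an edge set. It consists of the listed edges and, for each non-exceptional block $i$ with color $a_i$, the row edges of the layout with that color. This set depends only on the permutations $\pi_{i,z,j,a_i}$. It also determines them, since we can follow each row from its left terminal. Every admissible tour is the edge set defined by its record.

\emph{No shortcuts.} Fix two records that disagree on a set $I$ of blocks containing more than $(1-\eps_0)n$ cells. Let $\tau$ and $\tau'$ be their random edge sets, and let $b_i$ be the color of block $i$ in the second record. Condition on all permutations except the $\pi_{i,z,j,b_i}$ with $i\in I$. This fixes $\tau$. There remains one free permutation for every $K$ cells of these blocks, and different outcomes give different sets $\tau'$. Since $K!\ge(K/e)^K$, the probability that $\tau$ is a tour and $\tau'\in N(\tau)$ is at most
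\[
s^n\,(e/K)^{(1-\eps_0)n}.
\]
Summing over all such pairs of records gives at most
\[
A^{2n}K^{4\eps_0n}\,s^n\,(e/K)^{(1-\eps_0)n}\le\Bigl(\frac{eA^2s}{K^{1-5\eps_0}}\Bigr)^n .
\]
We now put $K=\lceil(2eA^2s)^{1/(1-5\eps_0)}\rceil=O(s^{1+\eps})$, so that this bound is at most $2^{-n}$.

By Lemma~\ref{lem:far}, with probability at least $1-2^{-n}$ no $N$-move between admissible tours changes the epoch by more than $1$. As in the proof of Theorem~\ref{thm:kopt}, every improving sequence from the initial tour to a 2-optimal tour then has length at least $2^\beta-1\ge2^{\beta/2}$. Finally, if $c$ is small enough and $n\ge s^{1+\eps}/c$, then $\beta\ge\beta_0$ and $\beta\ge2cn/s^{1+\eps}$.
\end{proof}

For Corollary~\ref{cor:main}, apply Theorem~\ref{thm:main} with $s=n^{1-\eps}$ and with a parameter $\eps'$ so small that $(1-\eps)(1+\eps')<1-\gamma$. For neighborhoods of size $2^{O(n)}$, apply it with a constant $s$.

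\section{Conclusion}

For the TSP, the all-exp property is shared by all neighborhoods that contain the 2-Opt moves and have size at most $(n!)^{1-\eps}$. The proofs give slightly more than we have stated. The random instance of Section~\ref{sec:general} depends on the neighborhood only through the bound on its size. Also, we only used that no tour in the sequence is heavier than the initial one. So the lower bounds remain valid for algorithms that accept worsening moves within this limit.

Theorem~\ref{thm:kopt} does not extend to $k=n-O(1)$. For $k=n-j$, consider the pivot rule that picks a best neighbor. Two tours of a run that share $j$ edges are neighbors, so they must be consecutive. Hence there are at most $2n^{2j}$ iterations. We do not know the behavior in between, nor whether the bound $2^{n^\gamma}$ of Corollary~\ref{cor:main} can be raised to $2^{\Omega(n)}$.

Our results concern worst-case initial tours and general metrics. They also do not cover methods whose possible moves from one tour, taken over all weight functions, number $(n!)^{1-o(1)}$. This may be the case for the Lin--Kernighan heuristic without a bound on the search depth. Some restriction of this kind is necessary, since a method may otherwise jump directly to an optimal tour.

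\end{document}
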